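\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\R{{\mathbb R}}
\def\eps{\epsilon}
\def\d{\partial}

\begin{document}

\centerline{\huge Smooth tachyon kinks for arbitrary D-branes,}
\vspace{.2truecm}
\centerline{\huge supertubes and straight strings}

\vspace{1.5truecm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf ABSTRACT}
\vspace{.7truecm}
\noindent
We show that every smooth solution of the BPS D$(p-1)$-brane equations in flat space, whatever its shape, motion and flux, lifts to an exact, smooth, single kink of the non-BPS D$p$-brane tachyon action. The thickness is a free parameter and the potential is arbitrary. The same holds in type II backgrounds with a chiral null Killing vector. The currents of the solution are those of the BPS brane, smeared over the thickness, plus a string fluid that crosses the kink and disappears in the thin limit. In particular we obtain single regular D-helices and supertubes of arbitrary profile, with no monopoles and no use of ``generalized gauge transformations''. The fluid has infinite energy, and we prove that infinite tension is unavoidable for smooth stationary tubes with at most critical electric field on an unstable brane of infinite transverse area. The straight fundamental string is obtained as a limit of smooth exact solutions.

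\newpage

\noindent {\Large \em Introduction}
\vspace{.5truecm}

One of the main lessons of open string tachyon condensation is that a stable D-brane is a soliton on an unstable one. In the Dirac-Born-Infeld (DBI) effective theory of the tachyon \cite{action}, Sen showed that a kink on a non-BPS D$p$-brane moves according to the DBI equations of a BPS D$(p-1)$-brane \cite{sen}, and Kluso\v{n} extended the argument to general backgrounds \cite{kluson}. These kinks solve the field equations only in the limit of zero thickness, where the tachyon is infinite everywhere off the brane.

Martucci and Silva \cite{ms} used such kinks to describe the circular D-helix \cite{helix} and supertube \cite{tube}. By shrinking them they obtained straight strings of the kind proposed in \cite{senstring}. They also met a difficulty. The magnetic flux of a tube calls for monopoles in its interior, and they had to appeal to the ``generalized gauge principle'' of \cite{sen}, which declares the fields away from the kink unphysical.

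Regular versions of these objects have been sought since. Kim, Kim, Kwon and Yi \cite{kkky} found thick tubes, but they come in infinite tube-antitube arrays and violate the Bianchi identity on the axis. The extension to curved cross-sections in \cite{kkk} includes a single tube on $\R\times S^2$, where the Bianchi identity fails at the poles. Huang \cite{huang} searched for a single regular tube in the DBI action and in two deformations of it, and found one only after replacing it with a two-derivative action. On the other hand, a single smooth kink does exist if the wall is flat, the field strength is constant and critical, and a string fluid crosses the wall \cite{thick,kkkl,ky}. Kinks depending on one coordinate are also known in a particular curved background \cite{kkkk}. To our knowledge no thick kink has been constructed for a general curved or moving brane.

In this letter we show that the flat thick kink is the simplest case of a construction that works for every brane. One sweeps the BPS worldvolume along a null direction, adds a critical electric field along that direction, and lets the tachyon grow along it. The result is an exact solution precisely when the original brane obeys its own nonlinear equations. Thus the correspondence of \cite{sen} holds at finite thickness, and no flux is obstructed. The tachyon profile is that of \cite{thick,kkkl}, and generating solutions with a null Killing vector is an old idea in gravity \cite{gv}. As in \cite{ms}, all our statements concern the classical effective action.

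The next section proves the general result and computes the currents. We then apply it to the D-helix and the supertube, and show that the infinite tension of the smooth tube cannot be avoided. The last section treats the limit of straight strings.

\vspace{1truecm}
\noindent {\Large \em Kinks of finite thickness}
\vspace{.5truecm}

We set $2\pi\alpha'=1$ and leave pull-backs implicit. The background consists of a metric $g$, a dilaton $\Phi$, a three-form $H$ and Ramond-Ramond (RR) fields $G=dC+H\wedge C$. The gauge invariant worldvolume field strength obeys $dF=H$. A BPS D$(p-1)$-brane $\Sigma$, with coordinates $\xi^a$, has action $T_{D(p-1)}I$, where
\be\label{bps}
I=-\int d^p\xi\; e^{-\Phi}\sqrt{-\det m}+\int e^F\wedge C\ ,\qquad m_{ab}=g_{ab}+F_{ab}\ .
\ee
The non-BPS D$p$-brane, which we call the parent, has action \cite{action,wz}
\be\label{act}
\begin{gathered}
S=-\int d^{p+1}\xi\; e^{-\Phi}V(T)\sqrt{-\det M}+\int V(T)\,dT\wedge e^F\wedge C\ ,\\
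M_{AB}=g_{AB}+F_{AB}+\d_AT\d_BT\ .
\end{gathered}
\ee
We only assume that $V$ is smooth, positive and bounded, with $\int_{-\infty}^\infty V\,dT=T_{D(p-1)}$. Inverse matrices are written $m^{ab}$ and $M^{AB}$. They are not symmetric, so the order of the indices matters.

Let $u$ be a complete, nowhere vanishing vector field on space-time, with dual one-form $\hat u$, such that
\be\label{null}
u\cdot u=0\ ,\qquad {\cal L}_ug={\cal L}_u\Phi=0\ ,\qquad d\hat u=-i_uH\ ,\qquad i_uG+\hat u\wedge G=0\ .
\ee
We call $u$ a chiral null Killing vector, since the condition on $H$ is the one met in chiral null models \cite{ht}. In flat space any constant null vector qualifies. So does a null translation of $\R^{1,1}\times{\cal M}_8$, with $G=0$ and arbitrary metric, dilaton and $H$ on ${\cal M}_8$. The flow of $u$ preserves all the field strengths. Indeed ${\cal L}_uH=d\,i_uH=0$, and ${\cal L}_u$ is the anticommutator of $d+H\wedge$ with $i_u+\hat u\wedge$, both of which annihilate $G$.

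Take a smooth timelike configuration $(X_\Sigma,F_\Sigma)$ of the BPS brane, with $\det m<0$. On $\R\times\Sigma$, with coordinates $(v,\xi^a)$, define
\be\label{lift}
X(v,\xi)=e^{vu}X_\Sigma(\xi)\ ,\qquad F=F_\Sigma+dv\wedge\hat u\ ,\qquad T=f(v/\eps)\ .
\ee
Here $e^{vu}$ is the flow of $u$, $\eps>0$ is a constant, and
\be\label{prof}
f'=V(f)\ ,\qquad f(0)=0\ .
\ee
Since $V$ is positive and bounded, $f$ is finite everywhere and increases from $-\infty$ to $+\infty$. The configuration is therefore a single smooth kink. Our main result is the following.

\medskip
\noindent{\em For every $\eps>0$, the fields (\ref{lift}) solve all the equations of motion of the non-BPS action (\ref{act}) if and only if $(X_\Sigma,F_\Sigma)$ solves those of the BPS action (\ref{bps}).}
\medskip

To prove it, note first that $\hat u$ pulls back to $u_ad\xi^a$, with $u_a=u\cdot\d_aX$ independent of $v$. The Bianchi identity holds because $dF=H|_\Sigma-dv\wedge d\hat u=H|_\Sigma+dv\wedge i_uH$, which is the pull-back of $H$ to the parent. Next, $g_{vv}=0$ and $g_{va}=F_{va}=u_a$. The matrix $M$ is therefore block triangular:
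\be\label{M}
M_{ab}=m_{ab}\ ,\qquad M_{av}=0\ ,\qquad M_{va}=2u_a\ ,\qquad M_{vv}=T'^2\ ,
\ee
with $T'=dT/dv=V/\eps$. It follows that $\det M=T'^2\det m<0$, so the action is regular on (\ref{lift}). With $w^a\equiv u_bm^{ba}$ the inverse is
\be\label{Minv}
M^{ab}=m^{ab}\ ,\qquad M^{av}=0\ ,\qquad M^{va}=-\frac{2w^a}{T'^2}\ ,\qquad M^{vv}=\frac1{T'^2}\ .
\ee

Consider now an arbitrary variation of compact support. Because $T'\neq0$, a reparametrization of $v$ removes $\delta T$. What remains is
\be
\delta X=\zeta\ ,\qquad \delta F=i_\zeta H+d\alpha\ ,
\ee
with an arbitrary vector $\zeta$ and one-form $\alpha$. Let $\Sigma_v$ be the slice at fixed $v$, and put $\omega=e^{-\Phi}\sqrt{-\det m}$, which does not depend on $v$. Using (\ref{Minv}) and $V/T'=\eps$ we find
\be\label{var}
\delta S=\int dv\;VT'\;\delta I[\Sigma_v]-\frac\eps2\int dv\,d^p\xi\;\omega\left(\delta M_{vv}-2w^a\delta M_{av}\right) .
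\ee
The first term collects the contributions of $\delta M_{ab}$, of the dilaton and of the RR coupling.

The components in the second term are total derivatives. Since $\nabla_v\d_AX=\nabla_Au$ and $u$ is Killing,
\be
\begin{aligned}
\delta g_{Av}&=\d_A(u\cdot\zeta)+\d_v(\zeta\cdot\d_AX)-d\hat u(\d_AX,\zeta)\ ,\\
\delta F_{Av}&=\d_A\alpha_v-\d_v\alpha_A-H(u,\d_AX,\zeta)\ .
\end{aligned}
\ee
The last terms cancel in the sum by (\ref{null}), leaving
\be
\delta M_{Av}=\d_A(u\cdot\zeta+\alpha_v)+\d_v(\zeta\cdot\d_AX-\alpha_A)\ .
\ee
All the $v$-derivatives integrate to zero in (\ref{var}), and so
\be\label{var2}
\delta S=\int dv\;VT'\;\delta I[\Sigma_v]-\eps\int dv\,d^p\xi\;(u\cdot\zeta+\alpha_v)\,\d_a(\omega w^a)\ .
\ee

Suppose that $\Sigma$ solves the BPS equations. Each $\Sigma_v$ is its image under a symmetry of the background, so the first term of (\ref{var2}) vanishes. For the second, vary $I$ with $\zeta=\lambda u$ and $\alpha=\lambda\hat u$, for an arbitrary function $\lambda(\xi)$ of compact support. Then $\delta\Phi=0$, $\delta F=d\lambda\wedge\hat u$ and $\delta m_{ab}=2\d_a\lambda\,u_b$. The RR term changes by $\int\lambda\,e^F\wedge(i_uG+\hat u\wedge G)=0$. Hence $0=\delta I=-\int\omega w^a\d_a\lambda$, that is
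\be\label{cons}
\d_a(\omega w^a)=0\ .
\ee
Therefore $\delta S=0$. Conversely, suppose $\delta S=0$. Varying $\alpha_v$ alone gives (\ref{cons}), and then (\ref{var2}) forces $\delta I[\Sigma_v]=0$ for all variations. This completes the proof.

For the rest of the letter we work in flat space. There the gauge potential is simply $A=A_\Sigma+v\hat u$. The gauge bundle of the parent is pulled back from $\Sigma$, so no magnetic flux can obstruct the lift.

The parent is immersed in space-time whenever $u$ is nowhere tangent to $\Sigma$. This can always be arranged locally. For $p\le4$ it holds globally for almost every $u$, because the null directions tangent to $\Sigma$ form a family of dimension $2p-2<8$ in $S^8$. In the setting of \cite{sen} the parent is even flat. Let $\Sigma$ be a graph $y=\psi(t,\vec x)$ in $\R^{1,p}$ with $\sup\d_t\psi<1$, and take $u=\d_t+\d_y$. Then (\ref{lift}) is a diffeomorphism onto $\R^{1,p}$, and
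\be
T=f(v/\eps)\ ,\qquad y=v+\psi(t-v,\vec x)\ .
\ee
This is the exact counterpart of the ansatz $T=f(a(y-\psi))$, $a\to\infty$, of \cite{sen}.

Let us see what the solution contains. The stress tensor and the fundamental string current are the symmetric and antisymmetric parts of the worldvolume density
\be\label{Theta}
\Theta^{\mu\nu}=-V\sqrt{-\det M}\;M^{AB}\d_AX^\mu\d_BX^\nu\ .
\ee
Write $\theta^{\mu\nu}=-\omega\,m^{ab}\d_aX^\mu\d_bX^\nu$ for the same quantity on a BPS brane of unit tension. From (\ref{Minv}),
\be\label{split}
\Theta^{\mu\nu}=T_{D(p-1)}\,\rho_\eps(v)\,\theta^{\mu\nu}+\eps\,\omega\,u^\mu\bar u^\nu\ ,\qquad \bar u=2w^a\d_aX-u\ ,
\ee
where $\rho_\eps=VT'/T_{D(p-1)}$ satisfies $\rho_\eps(v)=\rho_1(v/\eps)/\eps$ and $\int\rho_\eps\,dv=1$.

The first term is the BPS brane averaged over its translates along $u$. By (\ref{act}) the RR current is the same average, with no further term. For example, $V=V_0/\cosh(T/T_0)$ gives
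\be
\sinh\frac T{T_0}=\frac v\ell\ ,\qquad \rho_\eps=\frac1\pi\frac{\ell}{v^2+\ell^2}\ ,\qquad \ell=\frac{\eps T_0}{V_0}\ .
\ee

The second term is a string fluid \cite{ghy}. The vector $\bar u$ is null, because $w^aw^bg_{ab}=w^am_{ab}w^b=u_bw^b$, and it commutes with $u$. The two vectors are thus tangent to surfaces $X=\sigma^+u+c(\sigma^-)$ with $c'$ null, which are Nambu-Goto worldsheets. Equation (\ref{cons}) says that these strings are conserved. They cross the kink without ending on it.

If the map $X$ is proper, the fluid term is locally finite and of order $\eps$. As $\eps\to0$ the space-time currents then converge, as distributions, to those of the BPS brane. The singular kink is in this sense a limit of exact solutions. In terms of the coordinate $T$ the limit is $\Sigma\times\R_T$, the brane stretched along the tachyon direction of \cite{ekl}.

The construction is not special to the DBI form of the action. The boundary string field theory Lagrangian is proportional to $e^{-T^2/4}\sqrt\Delta\,{\cal F}(N/\Delta)$, in the conventions of \cite{bsft}. Here $\Delta=-\det(g+F)$, $\Delta+N=-\det M$, and ${\cal F}(s)^2=\pi(s+\frac14)+O(1/s)$ at large $s$. Up to terms of order $\Delta^2$ this is (\ref{act}) for the field $2T$, with a Gaussian potential. By (\ref{M}), $\Delta$ vanishes identically on our solutions, so those terms do not contribute to the equations, understood at $\Delta\to0^+$ as in \cite{bsft}. The flat kink found there therefore extends to every BPS solution as well.

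\vspace{1truecm}
\noindent {\Large \em The smooth D-helix and supertube}
\vspace{.5truecm}

We first recall the BPS solutions, with arbitrary profile \cite{mnt}. Use coordinates $(t,x,\vec y)$ with $\vec y\in\R^8$. Let $\vec\gamma(\sigma)$ be a smooth embedded closed curve and $B(\sigma)$ a positive function, both of period $2\pi$, and put $\Pi=|\vec\gamma\,'|^2/B$. The D-helix is the D1-brane
\be
t=\tau\ ,\qquad x=\tau-\int_0^\sigma B\ ,\qquad \vec y=\vec\gamma(\sigma)\ ,\qquad F_\Sigma=0\ ,
\ee
with $\sigma\in\R$. The supertube is the D2-brane with coordinates $(\tau,x,\sigma)$, $\sigma$ periodic, and
\be
t=\tau\ ,\qquad \vec y=\vec\gamma(\sigma)\ ,\qquad F_\Sigma=d\tau\wedge dx+B\,dx\wedge d\sigma\ .
\ee
In both cases $\omega=B$. In the bases $(\tau,\sigma)$ and $(\tau,x,\sigma)$ respectively,
\be\label{j}
-\omega\,m^{ab}=\begin{pmatrix}B+\Pi&1\\1&0\end{pmatrix}\ ,\qquad
-\omega\,m^{ab}=\begin{pmatrix}B+\Pi&-\Pi&1\\ \Pi&-\Pi&1\\1&-1&0\end{pmatrix} .
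\ee
The equations of motion are $\d_a(\omega m^{[ab]})=0$ and $\d_a(\omega m^{(ab)}\d_bX)=0$. They hold because (\ref{j}) depends only on $\sigma$, its entries with a $\sigma$ index are constant, $m^{\sigma\sigma}=0$, and $\d_\sigma^2X$ is the only non-zero second derivative of the embedding.

We lift these solutions with $u=\d_t+\vec n$, where $\vec n\in\R^8$ is a unit vector parallel to no chord or tangent of $\vec\gamma$. The excluded directions form a set of dimension at most two in $S^7$, so almost every $\vec n$ is allowed. The map $(v,\sigma)\mapsto\vec\gamma(\sigma)+v\vec n$ is then an embedded cylinder, and the parent is properly embedded.

The formulas are simplest when $\vec\gamma$ lies in a hyperplane $z=0$ and $\vec n=\d_z$, so that $v=z$ and $\tau=t-z$. The D-helix becomes the non-BPS D2-brane
\be\label{sh}
x=t-z-\int_0^\sigma B\ ,\qquad F=dt\wedge dz\ ,\qquad T=f(z/\eps)\ .
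\ee
The supertube becomes a non-BPS D3-brane extended along $t$, $x$, $z$ and $\vec\gamma$, with
\be\label{st}
F=dt\wedge dx+B(\sigma)\,dx\wedge d\sigma+(dt+dx)\wedge dz\ ,\qquad T=f(z/\eps)\ .
\ee
This is a single regular tube of the unmodified DBI action, for any cross-section, any $B(\sigma)>0$ and any potential.

By (\ref{split}) and (\ref{j}), the kink term of the tube carries, per unit length,
\be\label{charges}
\begin{gathered}
Q_{D0}=T_{D2}\oint B\,d\sigma\ ,\qquad Q_{F1}=T_{D2}\oint\Pi\,d\sigma\ ,\qquad {\cal E}=Q_{D0}+Q_{F1}\ ,\\
J^{IJ}=T_{D2}\oint(\gamma^I\gamma'^J-\gamma^J\gamma'^I)\,d\sigma\ .
\end{gathered}
\ee
These are exactly the supertube values, for every thickness. For the thick arrays of \cite{kkky,kkk} the corresponding sum rule requires the $1/\cosh$ potential. A circle of radius $R_0$ with constant $B$ gives $\Pi B=R_0^2$, the case studied in \cite{ms}. The fluid is independent of $z$ and is described by
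\be\label{fluid}
\omega\bar u=(B+2\Pi)\,\d_t\pm2\Pi\,\d_x+2\vec\gamma\,'-B\,\d_z\ ,
\ee
with the upper sign for the helix and the lower sign for the tube. Its flux through the kink is $\Theta^{[zt]}=\eps(B+\Pi)$.

We can now locate the topological obstruction of \cite{ms,kkky}. If $F$ is closed and independent of $x$, the one-form $i_{\d_x}F$ is closed, and its period around the tube is $\oint B\,d\sigma\neq0$. On a flat parent the circle is contractible, so $F$ must be singular somewhere. On the cylindrical parent (\ref{st}) it is not contractible. The obstruction thus comes from the choice of a flat parent, and no new gauge principle is needed to remove it.

The fluid, however dilute, extends to $z=\pm\infty$, so the total tension of (\ref{st}) is infinite. It is natural to ask whether another smooth solution could do without it. For rotationally symmetric fields on a flat parent, \cite{kkky} found no isolated tube. The following Derrick-type \cite{derrick} result assumes neither rotational symmetry nor flatness.

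\medskip
\noindent{\em Let a non-BPS D3-brane have worldvolume $\R_t\times\R_x\times{\cal S}$, where ${\cal S}$ is a connected oriented surface without boundary and $\vec Y:{\cal S}\to\R^8$ is a proper immersion of infinite area. Let $T$ and $F$ be smooth and independent of $t$ and $x$, with $\det M<0$ and $|F_{tx}|\le1$. If the equations of motion hold, the tension $\int_{\cal S}\Theta^{tt}$ is infinite.}
\medskip

Suppose that the tension is finite. We first show that
\be\label{dec}
|\Theta^{\mu\nu}|\le\Theta^{tt}\quad\hbox{for all }\mu,\nu\ .
\ee
Regard $Z=(X,T)$ as a map to eleven-dimensional Minkowski space with metric $\eta$, and set $P=M^{AB}\d_AZ\otimes\d_BZ$ and $D=-\det M$. Since $\d_AZ\cdot\d_BZ=M_{(AB)}$, we have $P\eta P^T=\frac12(P+P^T)$. Hence $\Lambda=\eta^{-1}-2P$ is a Lorentz matrix, and $\Theta^{\mu\nu}=\frac12V\sqrt D\,(\Lambda^{\mu\nu}-\eta^{\mu\nu})$. Also $\Theta^{tt}$ is $V/\sqrt D$ times the determinant of the spatial block of $M$. That block has positive definite symmetric part, so $\Theta^{tt}>0$ and therefore $\Lambda^{tt}\ge1$. No entry of a Lorentz matrix exceeds $|\Lambda^{tt}|$ in modulus, and (\ref{dec}) follows.

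Next write
\be
F=E\,dt\wedge dx+dt\wedge e+dx\wedge\beta+b\,d\xi^1\wedge d\xi^2\ ,
\ee
where $e$ and $\beta$ are one-forms on ${\cal S}$, and $E$ is constant by the Bianchi identity. With $h_{ij}=\d_i\vec Y\cdot\d_j\vec Y+\d_iT\d_jT$ and $\kappa=e_1\beta_2-e_2\beta_1$,
\be\label{D}
D=\det h\,\left(1-E^2+|\beta|_h^2-|e|_h^2\right)+b^2-(Eb-\kappa)^2\ .
\ee
The gauge field equations along ${\cal S}$ say that
\be
c\equiv\frac{\d(V\sqrt D)}{\d b}=\frac V{\sqrt D}\left[(1-E^2)b+E\kappa\right]
\ee
is constant. Now $\Theta^{[IJ]}=c\,(\d_1Y^I\d_2Y^J-\d_2Y^I\d_1Y^J)$. By (\ref{dec}), $|c|$ times the area is bounded by a multiple of the tension. Hence $c=0$.

Differentiating (\ref{D}) with respect to $h_{ij}$ gives the transverse pressure
\be\label{press}
\sum_I\Theta^{II}=-\frac V{\sqrt D}\,({\rm adj}\,Q)^{ij}\,\d_i\vec Y\cdot\d_j\vec Y\ ,\qquad Q_{ij}=(1-E^2)h_{ij}+\beta_i\beta_j-e_ie_j\ .
\ee
If $|E|<1$, the condition $c=0$ gives $\det Q=(1-E^2)D>0$. As $Q$ is positive on the kernel of $e$, it is positive definite. If $|E|=1$, the condition gives $\kappa=0$ and $D=\det h\,(|\beta|_h^2-|e|_h^2)>0$. Then $\beta\neq0$ and $e=\lambda\beta$ with $|\lambda|<1$, so $Q_{ij}=(1-\lambda^2)\beta_i\beta_j$. In both cases ${\rm adj}\,Q$ is non-zero and positive semidefinite. Since $\vec Y$ is an immersion, (\ref{press}) is strictly negative everywhere.

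Finally, multiply the equation $\d_i(V\sqrt D\,M^{(ij)}\d_jY^I)=0$ by $Y^I\chi(|\vec Y|/r)$, where $\chi$ is a smooth cutoff equal to one on $[0,1]$ and to zero beyond $2$. This function has compact support because $\vec Y$ is proper. Integration by parts and (\ref{dec}) give
\be
\Big|\int_{\cal S}\chi\sum_I\Theta^{II}\Big|\le{\rm const}\int_{|\vec Y|\ge r}\Theta^{tt}\ \longrightarrow\ 0\qquad(r\to\infty)\ .
\ee
This contradicts the strict sign of (\ref{press}) and proves the statement.

The tube (\ref{st}) belongs to this class, with $E=1$ and $|c|=\eps$. Its infinite tension is therefore unavoidable, although the energy density of the fluid can be made as small as we like.

\vspace{1truecm}
\noindent {\Large \em Straight Strings}
\vspace{.5truecm}

We end with the limit of zero angular momentum. Replace
\be
\vec\gamma\to\delta\,\vec\gamma\ ,\qquad B\to\delta^2B\ ,
\ee
which leaves $\Pi$ unchanged. For all $\delta,\eps>0$ we have a smooth exact solution. Let $\delta$ and $\eps$ tend to zero, at any relative rate, and pair (\ref{split}) with a space-time test function of compact support.

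By (\ref{j}), $\omega w^a$ and hence $\omega\bar u$ stay bounded as $\delta\to0$, and $v$ is bounded on the support of the test function. The fluid therefore contributes $O(\eps)$, uniformly in $\delta$. In the kink term we substitute $v=\eps s$ and use dominated convergence, since $\rho_1$ is integrable. For the supertube, (\ref{j}) gives the space-time limit
\be
\Theta\ \longrightarrow\ Q_{F1}\;(\d_t+\d_x)\otimes(\d_t-\d_x)\;\delta^{(8)}(\vec y)\ .
\ee
The D2 and D0 currents are of order $\delta$ and $\delta^2$ and disappear. What is left is the stress tensor and the string current of a straight type IIA string, with tension equal to charge and all its flux on one line. In the same way, each turn of the D-helix gives
\be
\Theta\ \longrightarrow\ \Big(T_{D1}\oint\Pi\,d\sigma\Big)\,(\d_t+\d_x)\otimes(\d_t+\d_x)\;\delta(x-t)\,\delta^{(8)}(\vec y)\ ,
\ee
which is a massless particle of type IIB.

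In \cite{ms} these two objects were limits of configurations that were already singular. Here they are limits of smooth exact solutions with globally defined gauge fields, and the limit depends on the profile only through $\oint\Pi\,d\sigma$. This does not lift the classical degeneracy between such strings and the string fluid \cite{ghy,kkky}. Nor do we claim that the thick solutions, fluid included, are stable or supersymmetric.

\vspace{1cm}

\end{document}
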